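\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\ensuremath{\mathcal{B}}}
\newcommand{\cF}{\ensuremath{\mathcal{F}}}
\newcommand{\ex}{{\rm ex}}

\begin{document}

\title{A short proof for the Tur\'an number of Berge-$K_4$\\ in triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A triple system contains a Berge-$K_4$ if the six pairs of some four vertices can be extended to six different triples of the system. It is known that for $n\ge 6$ the largest triple system on $n$ vertices without a Berge-$K_4$ has
$$\left\lfloor{n\over 3}\right\rfloor \left\lfloor{n+1\over 3}\right\rfloor \left\lfloor{n+2\over 3}\right\rfloor$$
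triples. The existing proof combines a general argument for $n\ge 9$ with separate treatments of $n=6,7,8$. We give one short, self-contained proof for all $n\ge 6$.
\end{abstract}

\section{Introduction}

Let $H$ be a family of distinct sets and let $|H|$ be the number of its members. Following Gerbner and Palmer \cite{GP}, we say that $H$ has a {\em Berge-$K_t$} on a set $S$ of $t$ vertices if distinct members of $H$ can be assigned to the pairs of $S$ so that each pair lies in its assigned member. A {\em triple system} is a family of $3$-element sets. Let $\B$ be the set of triple systems whose six triples form a Berge-$K_4$. The Tur\'an number $\ex_3(n,\B)$ is the maximum of $|H|$ over the $n$-vertex triple systems $H$ containing no member of $\B$.

The largest product of three nonnegative integers with sum $n$ is
$$f(n)=\left\lfloor{n\over 3}\right\rfloor \left\lfloor{n+1\over 3}\right\rfloor \left\lfloor{n+2\over 3}\right\rfloor .$$
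The equality $\ex_3(n,\B)=f(n)$ holds asymptotically by a theorem of Mubayi \cite{M}, and exactly for large $n$ by a theorem of Pikhurko \cite{P}. Pikhurko excludes only the {\em expansion} $B^*$, the ten-vertex member of $\B$ in which each edge of $K_4$ receives its own new vertex. The statement for all $n\ge 6$ is due to Gy\'arf\'as \cite{Gy}.

\begin{theorem}\label{main}
If $n\ge 6$, then $\ex_3(n,\B)=f(n)$.
\end{theorem}

The known proof is spread over three papers. Gy\'arf\'as settled $n=5$ and $n=6$ by case analysis and continued by induction. Zhu, Kang, Ni and Shan \cite{ZKNS} found an error in the induction step and proved the cases $n=7,8$. The range $n\ge 9$ is covered by the bound $\ex_3(n,\B)\le\max\{\lfloor n^2/3\rfloor,f(n)\}$, which Gerbner, Methuku and Palmer \cite{GMP} obtained from a matching argument and a symmetrization of red-blue graphs. Our proof uses none of these results. It also yields the following strengthening, stated in \cite{Gy}.

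\begin{corollary}\label{cor}
If $n\ge 6$, then $\ex_3(n,\B\setminus\{B^*\})=f(n)$.
\end{corollary}

Let $H$ be a triple system on $V$. The {\em codegree} $d(xy)$ is the number of triples containing the pair $xy$. For $A\subset V$, let $H[A]$ be the set of triples inside $A$. As in \cite{Gy}, the {\em trace} $G(A)$ is the following labeled multigraph on $V\setminus A$. For $a,b\in A$ and $z,w\notin A$, a triple $abz$ gives a loop at $z$ labeled $\{a,b\}$, and a triple $azw$ gives an edge $zw$ labeled $\{a\}$. A {\em dumbbell} is a double edge with a loop at each end.

Our starting point is that $f(n)$ also bounds the size of a Berge-$K_4$-free family of sets {\em of arbitrary sizes} on $n-3$ vertices (Lemma \ref{sets}). So we delete a suitable set $A$ of three or four vertices and shrink the triples, with few exceptions, to distinct subsets of $V\setminus A$.

The idea of taking the trace of a Berge-triangle comes from \cite{Gy}, and so do the arguments in Proposition \ref{local}. Lemma \ref{sets} combines two known tools. One is the reduction to a downset, used for Berge problems by Anstee and Salazar \cite{AS} and by F\"uredi, Kostochka and Luo \cite{FKL} (see also \cite{GP2} for the link with clique counting). The other is the bound of Zykov \cite{Z} and Erd\H os \cite{E} on the number of cliques, which we reprove. Two points are new. We count all the shrunken triples together, which removes the induction on $n$ and its base cases. We also choose $A$ so that all vertices outside it obey the same local rule, which removes the classification of exceptional components in \cite{Gy}.

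\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

The balanced complete $3$-partite triple system has $f(n)$ triples. It has no Berge-$K_4$, since two of any four vertices are in the same class and no triple contains both. For the upper bound, let $H$ be a triple system without a Berge-$K_4$ on a set $V$ of $n\ge 6$ vertices.

We have $f(6)=8$, $f(7)=12$ and $f(8)=18$. The difference $f(n)-f(n-1)$ equals $k^2,\ k^2,\ k^2+k$ for $n=3k,\ 3k+1,\ 3k+2$, respectively. This gives the following.

\begin{observation}\label{diff}
If $n=6$ or $n\ge 8$, then $f(n)-f(n-1)\ge n-2$.
\end{observation}

Call a set $A$ of three or four vertices an {\em anchor} if
\begin{itemize}
\item every pair of $A$ lies in a triple of $H[A]$, and
\item for every $z\notin A$, the triples avoiding $z$ contain a Berge-triangle on any three vertices of $A$.
\end{itemize}

\begin{proposition}\label{local}
The trace $G(A)$ of an anchor $A$ has the following properties.
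\begin{enumerate}
\item A vertex with two loops is incident with no further edge or loop.
\item If two parallel edges are labeled $\{a\}$ and $\{b\}$, then all labels at their ends are subsets of $\{a,b\}$. In particular, no three edges are parallel.
\item If $uz$ and $zw$ are double edges and $u\ne w$, then $w$ is incident with no further edge or loop.
\end{enumerate}
\end{proposition}

\begin{proof}
The labels of three edges or loops at a vertex $z$ cannot have distinct representatives $a,b,c$. Otherwise their triples would cover $az,bz,cz$, and a Berge-triangle on $\{a,b,c\}$ avoiding $z$ would complete a Berge-$K_4$. This proves 2. It also proves 1, because two different pairs and a nonempty set always have distinct representatives.

In 3, both double edges carry the same labels $\{a\},\{b\}$, by 2. A further edge or loop at $w$ would come from a triple $e$ containing $a$ or $b$, say $a$. Assigning a triple of $H[A]$ to $ab$, together with
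$$az\mapsto azu,\quad bz\mapsto bzu,\quad aw\mapsto e,\quad bw\mapsto bzw,\quad zw\mapsto azw,$$
would give a Berge-$K_4$ on $\{a,b,z,w\}$.
\end{proof}

For an anchor $A$, let $p$ be the number of vertices with two loops and $q$ the number of dumbbells in $G(A)$. By properties 1 and 3, these $p+q$ objects are vertex disjoint, so
\begin{equation}\label{pq}
p+2q\le n-|A|.
\end{equation}

\begin{lemma}\label{shrink}
If $A$ is an anchor, then
$$|H|\le f(n-|A|+3)+(|H[A]|-1)+p+q.$$
\end{lemma}

\begin{proof}
Let $D$ be the number of double edges of $G(A)$. Among the sets $e\setminus A$ with $e\in H$, the empty set occurs $|H[A]|$ times, while $p$ singletons and $D$ pairs occur twice. By Proposition \ref{local} there are no other repetitions. Hence there are exactly $|H|-(|H[A]|-1)-p-D$ different sets $e\setminus A$.

Every double edge other than a dumbbell has an end $w$ incident with no loop and no other double edge. This follows from property 3 if it meets another double edge, and from the definition of a dumbbell if it does not. Choose one such end for each of these $D-q$ double edges. The singletons $\{w\}$ differ from each other and from all the sets $e\setminus A$. Adding them, we obtain a family $\cF$ of subsets of $V\setminus A$ with
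$$|\cF|=|H|-(|H[A]|-1)-p-q.$$
Distinct members of $\cF$ of size at least two extend to distinct triples of $H$, so $\cF$ has no Berge-$K_4$. By Lemma \ref{sets}, proved in Section \ref{sec3}, $|\cF|\le f(n-|A|+3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $|H|\le f(n)$ in each of three cases, which cover all possibilities.

\medskip\noindent
{\em Case 1. Some $4$-set $A$ contains at least three triples.}

Write $A=\{a,b,c,d\}$ in any order. Assign $abd,bcd,acd$ to $ab,bc,ac$; if one of these triples is not in $H$, use $abc$ in its place. This is a Berge-triangle on $\{a,b,c\}$ inside $H[A]$, so $A$ is an anchor.

Suppose first that $|H[A]|=3$. Lemma \ref{shrink} and (\ref{pq}) give
$$|H|\le f(n-1)+2+p+q\le f(n-1)+n-2,$$
which suffices for $n\ne 7$ by Observation \ref{diff}. For $n=7$ we have $p+2q\le 3$, so the first inequality gives $|H|\le 12$ unless $p=3$. If $p=3$, then $G(A)$ consists of six loops by property 1, and $|H|\le 3+6+1<12$.

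Suppose next that $|H[A]|=4$. Any four pairs of $A$ can be assigned distinct triples of $H[A]$ by Hall's theorem, since any $1,2,3,4$ pairs are contained in at least $2,3,3,4$ of these triples altogether. Two loops at one vertex would supply triples for the other two pairs, hence $p=0$. Now Lemma \ref{shrink} and (\ref{pq}) give
$$|H|\le f(n-1)+3+\left\lfloor{n-4\over 2}\right\rfloor .$$
The right side is $12$ for $n=7$. For every other $n\ge 6$ it is at most $f(n-1)+n-2\le f(n)$.

\medskip\noindent
{\em Case 2. No $4$-set contains three triples, and there is a triple $A\in H$ in which any two pairs have codegree sum at least $4$.}

Let $z\notin A$. At most one triple consists of $z$ and a pair of $A$. So after deleting $z$, any two pairs of $A$ still have codegree sum at least $3$, and therefore two of the three pairs have codegree at least $2$. Assign to these two pairs triples other than $A$ that avoid $z$; they are necessarily distinct. Assign $A$ to the third pair. This shows that $A$ is an anchor.

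Two loops at $z$ would give three triples in $A\cup\{z\}$. By property 2, a dumbbell $zw$ with edge labels $\{a\},\{b\}$ would give four triples in $\{a,b,z,w\}$. Thus $p=q=0$, and Lemma \ref{shrink} gives $|H|\le f(n)$.

\medskip\noindent
{\em Case 3. Every triple has two pairs with codegree sum at most $3$.}

In each triple one pair has codegree $1$, another at most $2$, and the third at most $n-2$. Every pair of positive codegree contributes exactly $1$ to the double sum below, so
$$\binom n2\ \ge\ \sum_{e\in H}\ \sum_{xy\subset e}{1\over d(xy)}\ \ge\ |H|\left({3\over 2}+{1\over n-2}\right).$$
For $n=6$ this gives $|H|\le 60/7<9$, and for $n=7$ it gives $|H|\le 210/17<13$. For $n\ge 8$ it gives $|H|<n(n-1)/3<f(n)+1$. The last inequality holds for $n=8$, and it persists by Observation \ref{diff}, because from $n-1$ to $n$ its left side grows by $2(n-1)/3\le n-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
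Since $B^*$ has ten vertices, Theorem \ref{main} covers $6\le n\le 9$. For $n\ge 10$ we use induction and repeat the proof above. With the anchors and Berge-triangles chosen there, each Berge-$K_4$ found in Proposition \ref{local} or in Case 1 has two triples sharing a pair, so it is not $B^*$.

It remains to justify $|\cF|\le f(m+3)$ in Lemma \ref{shrink}, where $m=n-|A|\ge 6$. Write $m=x+y+z$ with integers $x,y,z$ as equal as possible. By induction, $\cF$ has at most $xyz$ triples. Its pairs form a $K_4$-free graph, because a $K_4$ would extend to a Berge-$K_4$ of $H$ with at most $4+|A|\le 8$ vertices. By Tur\'an's theorem such a graph has at most $xy+yz+zx$ edges. Therefore
$$|\cF|\le 1+m+(xy+yz+zx)+xyz=(x+1)(y+1)(z+1)=f(m+3),$$
as required.
\end{proof}

\section{Counting sets of arbitrary size}\label{sec3}

In this section the empty set may be a member of a family, and it also counts as a clique of every graph.

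\begin{lemma}\label{sets}
If a family $\cF$ of subsets of an $m$-element set has no Berge-$K_4$, then $|\cF|\le f(m+3)$.
\end{lemma}

\begin{proof}
As long as some member has a proper subset that is not in $\cF$, replace the member by that subset. This preserves $|\cF|$ and creates no Berge-$K_4$. The total size of the members decreases, so the process ends with a family closed under taking subsets. Its $2$-element members form a $K_4$-free graph, and every member is a clique of this graph.

It is now enough to prove the case $r=3$ of the following claim: a $K_{r+1}$-free graph on $m$ vertices has at most $(1+m_1)\cdots(1+m_r)$ cliques, for some nonnegative integers $m_1,\dots,m_r$ with sum $m$.

We use induction on $r$. The claim is clear if $r=1$ or $m=0$. Otherwise choose a vertex $v$ lying in the largest number of cliques, say $c$. Let $N$ be its neighborhood and put $m_r=m-|N|$. Exactly $c$ cliques lie inside $N$, since adding $v$ maps them bijectively to the cliques through $v$. Each of the $m_r$ vertices outside $N$ lies in at most $c$ cliques, so the graph has at most $c(1+m_r)$ cliques. The graph induced by $N$ is $K_r$-free, hence $c\le(1+m_1)\cdots(1+m_{r-1})$ for some nonnegative integers $m_1,\dots,m_{r-1}$ with sum $|N|$.
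\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R. P. Anstee, S. Salazar, Forbidden Berge hypergraphs, arXiv:1608.03632.

\bibitem{E} P. Erd\H os, On the number of complete subgraphs contained in certain graphs, {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} {\bf 7} (1962), 459--464.

\bibitem{FKL} Z. F\"uredi, A. Kostochka, R. Luo, Berge cycles in non-uniform hypergraphs, arXiv:2002.01597.

\bibitem{GMP} D. Gerbner, A. Methuku, C. Palmer, General lemmas for Berge-Tur\'an hypergraph problems, {\em European J. Combin.} {\bf 86} (2020), 103082; arXiv:1808.10842.

\bibitem{GP} D. Gerbner, C. Palmer, Extremal results for Berge hypergraphs, {\em SIAM J. Discrete Math.} {\bf 31} (2017), 2314--2327; arXiv:1505.08127.

\bibitem{GP2} D. Gerbner, C. Palmer, Counting copies of a fixed subgraph in $F$-free graphs, arXiv:1805.07520.

\bibitem{Gy} A. Gy\'arf\'as, The Tur\'an number of Berge-$K_4$ in triple systems, {\em SIAM J. Discrete Math.} {\bf 33} (2019), 383--392; arXiv:1807.11211.

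\bibitem{M} D. Mubayi, A hypergraph extension of Tur\'an's theorem, {\em J. Combin. Theory Ser. B} {\bf 96} (2006), 122--134.

\bibitem{P} O. Pikhurko, Exact computation of the hypergraph Tur\'an function for expanded complete $2$-graphs, {\em J. Combin. Theory Ser. B} {\bf 103} (2013), 220--225.

\bibitem{ZKNS} H. Zhu, L. Kang, Z. Ni, E. Shan, The Tur\'an number of Berge-$K_4$ in $3$-uniform hypergraphs, {\em SIAM J. Discrete Math.} {\bf 34} (2020), 1485--1492.

\bibitem{Z} A. A. Zykov, On some properties of linear complexes (in Russian), {\em Mat. Sbornik N.S.} {\bf 24(66)} (1949), 163--188.

\end{thebibliography}

\end{document}
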